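\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Xr}{X^{\mathrm{reg}}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
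\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Recognizing, Classifying and Counting Matrix Singularities]
{Recognizing, Classifying and Counting\\ Matrix Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function germ $f:\C^n,0\to\C,0$ defines a matrix singularity if it is, in a nontrivial way, the determinant of a symmetric or general matrix germ or the Pfaffian of a skew-symmetric one. The singular locus $\Sigma$ then has codimension at most $3$, $4$ or $6$ respectively. When this codimension is attained, we ask whether $f$ has such a matrix structure, how its structures are told apart, and how many there are.

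Suppose that $f$ is transversally Morse outside a subset of codimension two in $\Sigma$. We prove that in codimension $3$ the germ $f$ is a symmetric determinant exactly when $\Sigma$ is Cohen--Macaulay. In codimension $4$ it is a determinant exactly when $\Sigma$ is normal with trivial canonical module. It follows that the generic determinants are the only functions whose Jacobian algebra is normal and Gorenstein of codimension $4$. Likewise, the generic symmetric determinants are the only ones for which it is normal and Cohen--Macaulay of codimension $3$.

With no Morse hypothesis, we show for all three types that the lowest of Damon's characteristic classes in the cohomology of the Milnor fiber is a complete invariant of the matrix structure. For general matrices its reduction mod $2$ determines the structure up to transposition. This gives the sharp bound $2^{\rho+1}-2$ for the number of structures, where $\rho$ is the rank of the divisor class group.
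\end{abstract}

\maketitle

\section*{Introduction}

Let $\bM$ be the space of symmetric, general, or skew-symmetric complex $m\times m$ matrices. Let $H$ be the determinant, or in the last case the Pfaffian. A germ $A:\C^n,0\to\bM,0$ defines the matrix singularity $X=f^{-1}(0)$, where $f=H\circ A$. The Milnor fiber of $H$ has the homotopy type of a compact symmetric space \cite{D2}. In \cite{D1} Damon pulls back its cohomology to the Milnor fiber of $f$, proposes the resulting classes as counterparts of the characteristic classes of vector bundles, and gives sufficient conditions for them to be nonzero.

That theory starts from the matrix germ. If only the function $f$ is given, three questions come first. Does $f$ have a ``matrix structure'' at all? Do the characteristic classes distinguish its structures? How many structures are there? A nontrivial structure forces the singular locus $\Sigma$ of $X$ to have codimension at most $c$ in $\C^n$, where $c=3,4,6$ for the three types. We treat these questions when the codimension is exactly $c$. This covers the finitely determined matrix singularities with $n\geq c$ and the isolated singularities in $c$ variables.

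For the first question, the known criteria ask for an auxiliary Cohen--Macaulay module on $X$; see Eisenbud \cite{E} and Beauville \cite{Be}, and for nodal surfaces Catanese \cite{Ca} and Casnati--Catanese \cite{CC}. We give a criterion which involves only $\Sigma$ (Theorem \ref{T:rec}). Suppose that $f$ is transversally a sum of $c$ squares outside a subset of codimension two in $\Sigma$. For $c=3$, the germ $f$ is a symmetric determinant if and only if $\Sigma$ is Cohen--Macaulay. For $c=4$, it is a determinant if and only if $\Sigma$ is normal with trivial canonical module.

From this we obtain a structure theorem whose hypotheses do not mention matrices (Theorem \ref{T:jac}). {\em If the Jacobian algebra $\cO/J(f)$ is normal and Gorenstein of codimension $4$, then in suitable coordinates $f$ is a generic determinant. If it is normal and Cohen--Macaulay of codimension $3$, then $f$ is a generic symmetric determinant.} The closest earlier statements we know concern codimension $2$. There Mond and Pellikaan \cite{MP} obtain a symmetric matrix from the normalization, and Faber \cite{Fa} proposed a characterization of normal crossings by the Jacobian ideal.

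For the second question we prove that the lowest characteristic class, which is $e_2$, $e_3$ or $e_5$, is a complete invariant (Theorem \ref{T:class}). So the homotopy class of the map from the Milnor fiber to the symmetric space determines the holomorphic matrix germ up to equivalence. For symmetric and general matrices this reduces to standard facts about line bundles. The new case is the skew-symmetric one, where a bundle of rank two has to be recovered from its second Chern class. We do this by period integrals.

For the third question, Dao and Kurano \cite{DK2} proved that an isolated hypersurface singularity of dimension three has finitely many Cohen--Macaulay modules of rank one. We show in every dimension that $e_3$ mod $2$ determines a general matrix structure up to transposition (Theorem \ref{T:count}). Hence there are at most $2^{\rho+1}-2$ nontrivial structures, where $\rho$ is the rank of the class group. This is attained for every $\rho$. It is also attained by the cone over a cubic surface, where $2^7-2=27+27+72$. The bound comes from reading an inequality of \cite{DK1} as a statement about Voronoi cells. We extend that inequality to all reduced hypersurfaces in $\C^4$.

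\vspace{2ex}
\centerline{CONTENTS}
\vspace{1ex}
\begin{enumerate}
\item Matrix Structures of the Three Types
\item The Lowest Characteristic Class and its Residue
\item A Cohen--Macaulay Criterion via Partial Euler Characteristics
\item Recognizing Matrix Singularities from their Singular Loci
\item Classifying Matrix Structures by the Characteristic Class
\item Counting Matrix Structures using Voronoi Cells
\item Examples Exhibiting the Sharpness of the Results
\end{enumerate}

\section{Matrix Structures of the Three Types}
\label{S:1}

We write $\cO=\cO_{\C^n,0}$. For a nonzero germ $f$ with $f(0)=0$, we let $J(f)$ be its Jacobian ideal, $R=\cO/(f)$, and $X=f^{-1}(0)$. We let $\Sigma$ be the critical locus of $f$ with its reduced structure, $I_\Sigma$ its ideal, and $\Xr=X\setminus\Sigma$. Codimensions are taken in $\C^n$ unless we say otherwise. For an $R$-module $L$ we put $L^\vee=\Hom_R(L,R)$.

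The data for the three types are listed in Table \ref{Tab1}. The group $G$, with Lie algebra $\fg$, acts on $\bM$ in the usual way and preserves $H$. The last three columns are explained in \S\ref{S:2}.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Type & $H$ & $G$ & $c$ & Coefficients & $e$ & $\kappa$\\
\hline
symmetric & $\det$ & $SL_m$ & $3$ & $\Z/2\Z$ & $e_2$ & $w_1$\\
general & $\det$ & $SL_m\times SL_m$ & $4$ & $\Z$ & $e_3$ & $c_1$\\
skew-symmetric ($m$ even) & $\Pf$ & $SL_m$ & $6$ & $\Z$ & $e_5$ & $c_2$\\
\hline
\end{tabular}
\vspace{1ex}
\caption{The three types of matrices. Here $c$ is the codimension in $\bM$ of the singular locus of $\cD=H^{-1}(0)$.}
\label{Tab1}
\end{table}

\begin{Definition}
A {\em matrix structure} of a given type on $f$ is a germ $A:\C^n,0\to\bM,0$, of any size $m$, with $H\circ A=f$. It is {\em trivial} if $m=1$, or $m=2$ in the skew-symmetric case. Two structures are {\em equivalent} if $A'=BAC$ in the general case, or $A'=BAB^T$ in the other two cases, with $B,C\in GL_m(\cO)$.
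\end{Definition}

This is the $\mathcal K_M$-equivalence of \cite[\S 1]{D1} with no change of coordinates in the source.

Let $I_A\subset\cO$ be the pull-back of the Jacobian ideal of $H$. It is generated by the submaximal minors or Pfaffians of $A$, and it contains $J(f)$ by the chain rule. If $A$ is nontrivial, then $I_A$ is a proper ideal of codimension at most $c$. The resolutions of J\'ozefiak \cite{J}, Gulliksen--Neg\r{a}rd \cite{GN} and J\'ozefiak--Pragacz \cite{JP} give the following. We use them in the form explained by Goryunov and Mond \cite[\S 3]{GM}.

\begin{Proposition}
\label{P:res}
Suppose that $I_A$ has codimension $c$.
\begin{itemize}
\item[i)] $\cO/I_A$ is Cohen--Macaulay. It is Gorenstein in the general and skew-symmetric cases.
\item[ii)] If $\xi\in\bM\otimes\cO$ satisfies $dH_A(\xi)=0$, then $\xi=b\cdot A$ for some $b\in\fg\otimes\cO$.
\end{itemize}
\end{Proposition}

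\subsection*{Matrix Structures and Modules}
The next lemma is the local form of a well-known dictionary; see \cite{E}, \cite{Be}. We abbreviate ``maximal Cohen--Macaulay'' to MCM.

\begin{Lemma}
\label{L:dict}
\begin{itemize}
\item[i)] Two structures of the same type are equivalent if their cokernels are isomorphic. It is enough that the completions be isomorphic.
\item[ii)] Let $R$ be a domain and $L$ an MCM $R$-module of rank one. Then $L=\coker A$ for a general structure $A$, and $L^\vee=\coker A^T$. If $L\cong L^\vee$, then $A$ can be chosen symmetric.
\end{itemize}
\end{Lemma}

\begin{proof}
i) Finitely generated modules over a local ring are isomorphic if their completions are. Since $A$ and $A'$ are minimal presentations, $A'=PAQ$ with $P,Q$ invertible. Suppose both are symmetric, or both are skew-symmetric. Then $T=(Q^T)^{-1}P$ satisfies $TA=AT^T$. By Hensel's lemma $T$ has a square root $T_1\in\cO[T]$. Then $T_1A=AT_1^T$, so $A'=(Q^TT_1)A(Q^TT_1)^T$.

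ii) The module $L$ has projective dimension one over $\cO$. A minimal presentation $A$ is square, and $\det A$ is $f$ times a unit. The rows of $fA^{-1}$ are minimal generators of $L^\vee$, with relation matrix $A^T$.

An isomorphism $L\cong L^\vee$ gives a bilinear form on $L$, which is symmetric because $L$ has rank one. After multiplying $A$ on the right by an invertible matrix, $fA^{-1}$ is the matrix of this form mod $f$. So $A^{-1}-C$ is symmetric for some matrix $C$ over $\cO$. Then $A(1-CA)^{-1}$ is a symmetric presentation of $L$. In both cases the unit is removed by rescaling.
\end{proof}

\subsection*{Rigidity along a Linear Section}
If $\codim\Sigma=c$, then $f$ has an isolated singularity on a general $c$-plane through $0$. The following lemma lets us pass to such a plane.

\begin{Lemma}
\label{L:rig}
Let $A,A'$ be structures of the same type on $f$. Let $\Pi\subset\C^n$ be a linear subspace such that the critical locus of $f|_\Pi$ has codimension $c$ in $\Pi$. If $A|_\Pi$ and $A'|_\Pi$ are equivalent, then so are $A$ and $A'$.
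\end{Lemma}

\begin{proof}
We may assume that $A$ is nontrivial. Choose coordinates $(x,t)$ with $\Pi=\{t=0\}$. The equivalence on $\Pi$ preserves $H$. After applying it, we may assume $A'|_\Pi=A|_\Pi$.

Suppose $A'\equiv A+\sum_{|\alpha|=j}t^\alpha\xi_\alpha(x)$ mod $(t)^{j+1}$, with $j\geq1$. From $H\circ A'=H\circ A$ we get $dH_{A|_\Pi}(\xi_\alpha)=0$. So $\xi_\alpha=b_\alpha\cdot A|_\Pi$ by Proposition \ref{P:res}. Acting on $A'$ by $\exp(-\sum t^\alpha b_\alpha)$ makes it agree with $A$ mod $(t)^{j+1}$. By induction $A$ and $A'$ are formally equivalent, and Lemma \ref{L:dict} applies.
\end{proof}

\section{The Lowest Characteristic Class and its Residue}
\label{S:2}

We represent germs in a Milnor ball $B$, and let $F$ be the Milnor fiber of $f$. Cohomology has the coefficients given in Table \ref{Tab1}.

For nontrivial sizes $m$, the group $H^{c-1}(H^{-1}(1))$ is free of rank one over the coefficient ring. It has a generator $e$ which is compatible with enlarging the matrices by an identity block, or by a standard symplectic block in the skew-symmetric case \cite[\S 2]{D1}. The {\em lowest characteristic class} of a structure $A$ is
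$$e(A)=A^*e\in H^{c-1}(F).$$
It is zero for the trivial structure.

Equivalent structures have the same class. Indeed, an equivalence is homotopic to a constant one. The group of constant equivalences preserving $H$ is connected, except in the symmetric case, where $e$ is the only nonzero class.

\subsection*{The Residue}
On $\Xr$ the cokernel of $A$ is a vector bundle, of rank two in the skew-symmetric case and of rank one otherwise. In the symmetric case the adjugate of $A$ trivializes its square, so it is the flat line bundle of a double cover. We let
$$\kappa(A)\in H^{c-2}(\Xr)$$
be the class $w_1$ of this cover in the symmetric case. In the other two cases we let it be the Chern class $c_1$, resp. $c_2$, of the cokernel.

\begin{Lemma}
\label{L:residue}
Suppose that $\codim\Sigma=c$. If $e(A)=e(A')$, then $\kappa(A)=\kappa(A')$. In the general case, if $e(A)-e(A')$ is divisible by $2$, then so is $\kappa(A)-\kappa(A')$.
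\end{Lemma}

\begin{proof}
Enlarge $A$ and $A'$ by constant blocks to a common size. The complement in $\bM$ of the singular locus of $\cD$ is $(2c-2)$-connected. So the residue map $H^{c-1}(\bM\setminus\cD)\to H^{c-2}(\cD^{\mathrm{reg}})$ of the Gysin sequence is an isomorphism. Let $\tilde e$ be the class whose residue is the universal class $\kappa$. Its restriction to $H^{-1}(1)$ is a multiple of $e$. Since $A$ is transverse to $\cD$ along $\Xr$, the residue of $A^*\tilde e\in H^{c-1}(B\setminus X)$ is $\kappa(A)$. The same holds for $A'$.

By Kato--Matsumoto \cite{KM}, $F$ is $(c-2)$-connected. The Wang sequence therefore identifies $H^{c-1}(B\setminus X)$ with the monodromy invariants in $H^{c-1}(F)$. Over $\Z$ the group $H^{c-1}(F)$ is torsion-free, so half of an invariant class is invariant. Thus $A^*\tilde e-A'^*\tilde e$ is zero, resp. divisible by $2$, and so is its residue.
\end{proof}

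\subsection*{Line Bundles on the Regular Part}
Let $Z\subset X$ be a closed analytic subset of codimension at least $r$ in $X$. Then
\begin{equation}
\label{E:van}
H^i(X\setminus Z;\Z)=H^i(X\setminus Z;\Z/2\Z)=H^i(X\setminus Z,\cO_X)=0\quad\text{for }0<i\leq r-2 .
\end{equation}
Indeed, $X$ is contractible and Stein, and the cohomology with supports in $Z$ vanishes in degrees less than $r$. For constant coefficients this is because the shifted constant sheaf on a hypersurface is perverse \cite[\S 5.1]{Di}. For $\cO_X$ it is Scheja's theorem \cite{Sc}, as $X$ is Cohen--Macaulay.

\begin{Lemma}
\label{L:cl}
Suppose that $\codim\Sigma=4$. Every holomorphic line bundle on $\Xr$ extends to a reflexive coherent sheaf on $X$. The map $c_1:\Cl(R)\to H^2(\Xr;\Z)$ is injective with torsion-free cokernel.
\end{Lemma}

\begin{proof}
Since $\Sigma$ has codimension three in $X$, the first statement is a case of Siu's extension theorem \cite{Si}. The second follows from the exponential sequence, because $H^1(\Xr,\cO_X)=0$ by \eqref{E:van} and $H^2(\Xr,\cO_X)$ is a complex vector space.
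\end{proof}

\section{A Cohen--Macaulay Criterion via Partial Euler Characteristics}
\label{S:3}

In this section $(S,\fm)$ is a regular local ring containing $\C$, of dimension $d\geq4$, with punctured spectrum $U$. We let $0\neq f\in\fm$ and $R=S/(f)$. Derived tensor products and projective dimensions are over $S$. We call a nonzero finitely generated $R$-module {\em admissible} if it has depth at least $2$ and has projective dimension at most $1$ at each point of $U$. If $M$ is admissible, then so is $M^\vee$.

Let $P$ be a bounded complex of finitely generated modules which has projective dimension at most $2$ on $U$. By local duality, the length $h^i(P)$ of $H^i_\fm(P)$ is finite for $i\leq d-3$. We put
$$\delta(P)=h^1(P)-h^0(P)+h^{-1}(P)-\cdots .$$

We shall use the positivity of partial Euler characteristics, due to Serre, Lichtenbaum and Hochster \cite{Se}, \cite{Li}, \cite{Ho2}. It says that if the modules $\Tor_j^S(C,N)$ have finite length for $j\geq1$, then
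$$\chi_1(C,N)=\sum_{j\geq1}(-1)^{j-1}\ell(\Tor^S_j(C,N))\geq0,$$
with equality only if all of them vanish. Rigidity of Tor was applied to the depth of tensor products by Huneke and Wiegand \cite{HW}. For hypersurfaces of dimension three, arguments of the following kind are due to Dao \cite{Da} and Dao--Kurano \cite{DK1}.

\begin{Lemma}
\label{L:pos}
If $M$ and $N$ are admissible, then $\delta(M\Lt N)\geq0$. If equality holds, then $H^i_\fm(M\Lt N)=0$ for all $i\leq1$, and hence $\pd M+\pd N\leq d-2$.
\end{Lemma}

\begin{proof}
Generators of $\Ext^1_S(M,S)$ define an extension
$$0\to S^k\to E\to M\to0$$
with $\Ext^1_S(E,S)=0$. The higher Ext modules of $E$ are those of $M$, and they have finite length. So $E$ is locally free on $U$. It has depth at least $2$, and is therefore reflexive. Dualizing a presentation of $\Hom_S(E,S)$ gives an exact sequence
$$0\to E\to G_1\to G_0\to C\to0,$$
with the $G_i$ free and $C$ locally free on $U$.

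Place the complex $[G_1\to G_0]\otimes N$ in degrees $-1,0$. Since $N$ has depth at least $2$, it has no local cohomology in degrees $\leq0$. Hence
$$H^i_\fm(E\Lt N)\cong H^{i-2}_\fm(C\Lt N)\cong\Tor^S_{2-i}(C,N)\qquad(i\leq1).$$
The second isomorphism holds because the higher Tor modules have finite length.

Again by the depth of $N$, the map $H^i_\fm(E\Lt N)\to H^i_\fm(M\Lt N)$ is bijective for $i\leq0$ and injective for $i=1$. So $\delta(M\Lt N)$ is the sum of $\chi_1(C,N)$ and the length of the cokernel for $i=1$. This gives the inequality, and the vanishing in the case of equality. The last assertion is the Auslander--Buchsbaum formula for the tensor product of the minimal resolutions.
\end{proof}

\begin{Lemma}
\label{L:dual}
If $M$ is admissible and not MCM, then $\pd M+\pd M^\vee\geq d$.
\end{Lemma}

\begin{proof}
Let $j=\pd M$, so that $2\leq j\leq d-2$. The complex $\RHom_S(M,S)$ has cohomology $M^\vee$ in degree $1$, and its other cohomology has finite length and lies in higher degrees. By local duality its local cohomology is concentrated in degree $d$. The truncation triangle then gives $H^j_\fm(M^\vee)\cong\Ext^j_S(M,S)\neq0$. So $\pd M^\vee\geq d-j$.
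\end{proof}

\begin{Proposition}
\label{P:cm}
Let $d\geq5$ and let $M$ be admissible. If $H^2_\fm(M\Lt M^\vee)=0$, then $M$ is MCM.
\end{Proposition}

\begin{proof}
Choose $t\in\fm\setminus\fm^2$ not dividing $f$, and let $\bar S=S/(t)$. Put $P=M\Lt M^\vee$. The element $t$ is regular on $M$ and $M^\vee$, so
$$P\Lt\bar S=(M/tM)\Lt_{\bar S}(M^\vee/tM^\vee).$$
The exact sequence of modules of finite length
$$\cdots\to H^1_\fm(P)\overset{t}{\to}H^1_\fm(P)\to H^1_\fm(P\Lt\bar S)\to H^2_\fm(P)=0$$
shows that $\delta(P\Lt\bar S)=0$.

Let $\bar M=\Gamma(U,M/tM)$. It is admissible over $\bar S$ and contains $M/tM$ with finite colength. In the same way $\bar M^\vee$ contains $M^\vee/tM^\vee$ with finite colength. Replace the two factors of $P\Lt\bar S$ by these modules, one at a time. Each time the cone is the derived tensor product of a module of finite length with an $\bar S$-module of rank zero. It lies in degrees $\leq0$ and has Euler characteristic zero, so $\delta$ does not change. Thus $\delta(\bar M\Lt_{\bar S}\bar M^\vee)=0$. By Lemmas \ref{L:pos} and \ref{L:dual}, $\bar M$ is MCM.

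As $\dim\bar M\geq3$, we get $H^2_\fm(M/tM)=0$. So $t$ acts surjectively on $H^2_\fm(M)$, which has finite length and is therefore zero. Then $M/tM$ has depth at least $2$, and so equals $\bar M$. Hence $M$ is MCM.
\end{proof}

\section{Recognizing Matrix Singularities from their Singular Loci}
\label{S:4}

\begin{Definition}
We say that $f$ is of {\em Morse type with codimension $c$} if $\Sigma$ is irreducible of codimension $c$ and the following holds. There is an analytic subset $Z\subset\Sigma$, of codimension at least two in $\Sigma$, such that near each point of $\Sigma\setminus Z$ there are coordinates with $f=y_1^2+\dots+y_c^2$.
\end{Definition}

Nothing is assumed at the points of $Z$. If $n\geq c+2$ and a nontrivial structure $A$ is transverse to the rank strata off the origin, then $H\circ A$ is of Morse type. So the definition includes the finitely determined matrix singularities in this range.

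\begin{Thm}
\label{T:rec}
Let $f$ be of Morse type with codimension $c$.
\begin{itemize}
\item[a)] If $c=3$, then $f$ has a nontrivial symmetric matrix structure if and only if $\Sigma$ is Cohen--Macaulay.
\item[b)] If $c=4$, the following are equivalent:
\begin{itemize}
\item[i)] $f$ has a nontrivial general matrix structure;
\item[ii)] $\Sigma$ is Gorenstein;
\item[iii)] $\Sigma$ is normal and $\omega_\Sigma\cong\cO_\Sigma$.
\end{itemize}
\end{itemize}
In both cases every nontrivial structure $A$ has $I_A=I_\Sigma$.
\end{Thm}

\begin{proof}
Let $A$ be a nontrivial structure. Then $V(I_A)\subset\Sigma$ has codimension at most $c$, so it equals $\Sigma$. The ideal $I_A$ is unmixed by Proposition \ref{P:res}. It is generically radical because it contains $J(f)$. So $I_A=I_\Sigma$, and $\Sigma$ is Cohen--Macaulay, resp. Gorenstein. Also ii) implies iii) by Serre's criterion, since $\Sigma\setminus Z$ is smooth.

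Now suppose that $\Sigma$ is Cohen--Macaulay in case a), or satisfies iii) in case b). Note that $X$ is normal. Put $X^\circ=X\setminus Z$ and $\Sigma^\circ=\Sigma\setminus Z$, and let $j:\Xr\to X^\circ$ be the inclusion. Near a point of $\Sigma^\circ$ we can write $f=\det Y$, where $Y$ is a generic $2\times2$ matrix, symmetric if $c=3$.

\smallskip
\noindent{\em Step 1. There is a reflexive sheaf $L$ of rank one on $X$ which near each point of $\Sigma^\circ$ is the cokernel of such a $Y$. If $c=3$, then $L\cong L^\vee$.}

Let $c=3$. Along $\Sigma^\circ$ the space $X$ is locally $(\C^2/\pm1)\times\C^{n-3}$. So $R^1j_*(\Z/2\Z)$ is the constant sheaf $\Z/2\Z$ on $\Sigma^\circ$. The obstruction to lifting its nonzero section to $H^1(\Xr;\Z/2\Z)$ lies in $H^2(X^\circ;\Z/2\Z)$, which is zero by \eqref{E:van}. We obtain a double cover of $\Xr$. It extends to a finite normal cover of $X$ by Grauert--Remmert \cite{GR}. Let $L$ be the sheaf of odd functions on it. Multiplication identifies $L$ with $L^\vee$.

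Let $c=4$. The transverse link is $S^2\times S^3$. By Lemma \ref{L:cl}, applied at the points of $\Sigma^\circ$, the sheaf $R^1j_*\cO^*$ is a local system on $\Sigma^\circ$ with stalk $\Z$. Its generators $\coker Y$ and $\coker Y^T$ correspond to the two families of isotropic planes for the Hessian of $f$ on the normal bundle of $\Sigma^\circ$. These in turn correspond to the two square roots of the discriminant of the Hessian.

The determinant of the normal bundle is $\omega_{\Sigma^\circ}$, which is trivial. So the discriminant is a unit on $\Sigma^\circ$. It extends to a unit on the normal germ $\Sigma$, and hence has a square root. Thus the local system is constant. The obstruction to lifting a generator to $H^1(\Xr,\cO^*)$ lies in $H^2(X^\circ,\cO^*)$. This group is zero, because $H^2(X^\circ,\cO_X)=H^3(X^\circ;\Z)=0$ by \eqref{E:van}. We obtain a line bundle on $\Xr$, and Lemma \ref{L:cl} extends it to the required sheaf $L$.

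\smallskip
\noindent{\em Step 2. Reduction to one cohomology group.}

We now regard $L$ as an $R$-module. It is not free, so by Lemma \ref{L:dict} it is enough to prove that it is MCM. Suppose it is not, and let $\fp\subset\cO$ be minimal among the primes at which this fails. By Step 1, $\fp$ contains the ideal of $Z$. So $S=\cO_\fp$ has dimension at least $5$.

Localize everything at $\fp$ and use the notation of \S\ref{S:3}. Then $L$ is admissible. Put $P=L\Lt L^\vee$ and $V=\operatorname{Spec}S\setminus Z\subset U$. On $U$ the complex $P$ has projective dimension at most $2$, and $Z$ has codimension at least $5$. Therefore
$$H^2_\fm(P)=H^1(U,P)=H^1(V,P).$$
By Proposition \ref{P:cm}, we reach a contradiction once we show that $H^1(V,P)=0$.

Let $I=I_\Sigma/(f)\subset R$. On $V$ the image of $L\otimes L^\vee\to R$ is $I$, since in the local model it is generated by the entries of the adjugate of $Y$.

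\smallskip
\noindent{\em Step 3. The vanishing for $c=4$.}

On $V$ we have $P=\RHom_S(L,L)[1]$. Its cohomology sheaves are $R$ in degree $-1$ and $L\otimes L^\vee$ in degree $0$. At a prime $\fq\in\Sigma\cap V$ we have $H^0_\fq(P_\fq)=0$ and $H^2_\fq(R_\fq)=0$, as $\fq$ has height at least $4$. So $\fq$ is not associated to $L\otimes L^\vee$. Hence $L\otimes L^\vee\cong I$ on $V$, and there is an exact sequence
$$H^2(V,R)\to H^1(V,P)\to H^1(V,I).$$
The first group is $H^3_Z(R)=0$. The last is $H^2_Z(I)$, which lies between $H^1_Z(S/I_\Sigma)$ and $H^2_Z(R)=0$. Finally $H^1_Z(S/I_\Sigma)=0$ because $\Sigma$ is normal.

\smallskip
\noindent{\em Step 4. The vanishing for $c=3$.}

Here $P\cong L\Lt L$, and the interchange of factors splits it as $P^+\oplus P^-$. On $V$ choose a resolution $F_1\to F_0$ of $L$ by vector bundles. Then
$$P^+=[\Lambda^2F_1\to F_1\otimes F_0\to \operatorname{Sym}^2F_0],\qquad
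P^-=[\operatorname{Sym}^2F_1\to F_1\otimes F_0\to\Lambda^2F_0].$$
The dual complex $F_0^*\to F_1^*$ resolves $L^\vee\cong L$. Computing $P^-$ from it gives $P^-\cong(P^+)^*[2]$ on $V$.

Off $\Sigma$ we may locally take $F_1\to F_0$ to be multiplication by $f$, so there $P^+$ has cohomology only in degree $0$. It has length $2$ and $\Sigma$ has codimension $3$. By the acyclicity lemma it resolves $\operatorname{Sym}^2L$ on all of $V$. This sheaf then has no associated prime in $\Sigma$. Hence $P^+\cong I$, and
$$P\cong I\oplus\RHom_S(I,S)[2]\qquad\text{on }V.$$
Since $\Sigma$ is Cohen--Macaulay of codimension $3$, we have $\pd I\leq2$ over $S$. So both summands are restrictions of complexes of free $S$-modules in degrees $-2,-1,0$. As $H^i(V,S)=0$ for $1\leq i\leq3$, we get $H^1(V,P)=0$.
\end{proof}

\subsection*{Characterizing the Generic Determinants}
By a {\em generic determinant} we mean the determinant of an $m\times m$ matrix, $m\geq2$, whose entries are distinct members of a coordinate system on $\C^n,0$. A {\em generic symmetric determinant} is defined in the same way, using the entries on and above the diagonal.

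\begin{Thm}
\label{T:jac}
Let $f:\C^n,0\to\C,0$ be a holomorphic germ.
\begin{itemize}
\item[a)] $\cO/J(f)$ is normal and Cohen--Macaulay of codimension $3$ if and only if $f$ is a generic symmetric determinant.
\item[b)] $\cO/J(f)$ is normal and Gorenstein of codimension $4$ if and only if $f$ is a generic determinant. Here ``Gorenstein'' may be weakened to ``with trivial canonical module''.
\end{itemize}
\end{Thm}

\begin{proof}
For the generic determinants, $\cO/J(f)$ is Cohen--Macaulay, resp. Gorenstein, by Proposition \ref{P:res}. It is regular in codimension one, and hence normal.

Conversely, a normal local ring is a domain, so $J(f)=I_\Sigma$ and $\Sigma$ is irreducible. At a smooth point of $\Sigma$ the partial derivatives generate $I_\Sigma$, so the transverse Hessian is nondegenerate. By the Morse lemma with parameters, $f$ is of Morse type, with $Z$ the singular locus of $\Sigma$. Theorem \ref{T:rec} gives a nontrivial structure $A$ with $I_A=J(f)$.

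Let $\xi\in\bM$ be a constant matrix. Then $dH_A(\xi)\in J(f)$, so $dH_A(\xi-dA(\eta))=0$ for some vector field $\eta$. By Proposition \ref{P:res}, $\xi=dA(\eta)+b\cdot A$. Since $A(0)=0$, this shows that $\xi$ is in the image of $dA$ at the origin. Thus $A$ is a submersion.
\end{proof}

\begin{Remark}
Under the hypotheses of Theorem \ref{T:jac}, the Milnor fiber of $f$ therefore has the homotopy type of $SU_m/SO_m$, resp. $SU_m$, where $m$ is the multiplicity of $f$ \cite{D2}.
\end{Remark}

\section{Classifying Matrix Structures by the Characteristic Class}
\label{S:5}

From now on we make no assumption on the transverse singularities.

\begin{Thm}
\label{T:class}
Let $A$ and $A'$ be matrix structures on $f$, both of the same one of the three types, and suppose that $\codim\Sigma=c$. Then $A$ and $A'$ are equivalent if and only if $e(A)=e(A')$ in $H^{c-1}(F)$.
\end{Thm}

\begin{Remark}
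The sizes of $A$ and $A'$ are not assumed equal. Taking $A'$ trivial shows that $e(A)\neq0$ for every nontrivial structure, whether or not it contains a kite map in the sense of \cite{D1}.
\end{Remark}

\subsection*{Periods of a Skew-Symmetric Structure}
The work lies in the skew-symmetric case. For smooth projective fourfolds, the infinitesimal rigidity of these structures is known from Mohan Kumar, Rao and Ravindra \cite{MRR}. To compare two of them we use the Gorenstein algebra defined by periods, a device from Noether--Lefschetz theory (see e.g. Otwinowska \cite{Ot}).

Let $n=6$, let $f$ have an isolated singularity, and let $A$ be a skew-symmetric structure. The Poincar\'e dual of $\kappa(A)$ in the link of $X$ is a $5$-cycle. Let $T\in H_6(B\setminus X;\Z)$ be the tube over it. Thus $T$ depends only on $\kappa(A)$. We write $dx=dx_1\wedge\dots\wedge dx_6$, and take $B$ small enough that the germs under discussion are defined near its closure.

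\begin{Proposition}
\label{P:per}
Suppose that $A$ is nontrivial.
\begin{itemize}
\item[i)] Let $A_w$ be a holomorphic family of skew-symmetric matrix functions with $A_0=A$, and put $f_w=\Pf A_w$. For $w$ near $0$ we have $\int_Tg\,dx/f_w^2=0$ for all holomorphic $g$.
\item[ii)] The functional $\lambda(g)=\int_Tg\,dx/f^3$ vanishes on $I_A$, and the form $\lambda(gh)$ is nondegenerate on $\cO/I_A$.
\end{itemize}
\end{Proposition}

\begin{proof}
Add all constant matrices as further parameters, so that $\cA(x,w)=A_w(x)$ is a submersion $B\times W\to\bM$. For a dense set of $w$, the map $A_w$ is transverse to the rank strata. Then $f_w^{-1}(0)$ is smooth except at finitely many points $p$ of corank $4$.

Near any point of corank $4$, the matrix $\cA$ is congruent to the direct sum of an invertible matrix and a $4\times4$ matrix $Y$ with $\Pf Y=f_w$. For $w$ in the dense set, the entries $y_1,\dots,y_6$ of $Y$ are coordinates at $p$.

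Remove small balls about the points $p$ from $f_w^{-1}(0)$, and take the Lefschetz dual of $c_2(\coker A_w)$ in what remains. The tube over it is a homology from $T$ to $\sum_pT_p$. Here $T_p$ is the class $T$ for the generic $4\times4$ matrix, in the coordinates $y$.

Scalar multiplication acts trivially on the homology of $\C^6\setminus\{\Pf=0\}$. Expanding a function $\varphi$ into homogeneous terms, we find
$$\int_{T_p}\frac{\varphi(y)\,dy}{(\Pf Y)^2}=0,\qquad
\int_{T_p}\frac{\varphi(y)\,dy}{(\Pf Y)^3}=a\,\varphi(0)$$
for a universal constant $a$. The first equation proves i), by continuity in $w$.

The constant $a$ is nonzero. Indeed, $dy/(\Pf Y)^3$ spans $H^6$ of $\C^6\setminus\{\Pf=0\}\cong\C^*\times\{\Pf=1\}$, and the tube map is injective. Moreover $c_2$ comes from the class of a plane in the quadric fourfold. That class is not proportional to the square of the hyperplane class, so it is rationally nonzero on the link.

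Put $\lambda_w(g)=\int_Tg\,dx/f_w^3$. For $w$ in the dense set we have shown that
\begin{equation}
\label{E:sum}
\lambda_w(g)=a\sum_p\frac{g(p)}{\det(\partial y/\partial x)(p)}.
\end{equation}
Let $\Gamma\subset B\times W$ be defined by $I_\cA$. It is Gorenstein by Proposition \ref{P:res} and finite over $W$, hence flat. So
$$\omega=\Hom_{\cO_W}(\cO_\Gamma,\cO_W)$$
is a line bundle on $\Gamma$. By \eqref{E:sum} and continuity, $\lambda_w$ vanishes on $I_\cA$, and so defines a section of $\omega$.

Near a point of corank $4$, $\Gamma$ is the complete intersection $\{y=0\}$. There \eqref{E:sum} identifies our section with $a$ times the relative Grothendieck residue of $g\,dx/(y_1\cdots y_6)$, which generates $\omega$ \cite{SS}. The remaining points of $\Gamma$ form a subset of codimension $9$. So the section has no zeros. Restricting to $w=0$, we see that $\lambda$ generates $\Hom_\C(\cO/I_A,\C)$. This is ii).
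\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
We saw in \S\ref{S:2} that equivalent structures have the same class. Suppose that $e(A)=e(A')$. Then $\kappa(A)=\kappa(A')$ by Lemma \ref{L:residue}.

In the symmetric case the two cokernels are then isomorphic flat bundles on $\Xr$. Being reflexive, they are isomorphic on $X$. In the general case they are isomorphic by Lemma \ref{L:cl}. In both cases Lemma \ref{L:dict} finishes the proof.

In the skew-symmetric case, Lemma \ref{L:rig} lets us assume that $n=6$ and that $f$ has an isolated singularity. The two structures define the same class $T$. By Proposition \ref{P:per} ii), $T=0$ only for the trivial structure. So we may assume that both are nontrivial, of sizes $m$ and $m'$.

\smallskip
\noindent{\em Step 1. The structure $A'$ follows the deformations of $A$.}

Choose skew-symmetric matrices $\xi_i$ over $\cO$ such that the $d\Pf_{A'}(\xi_i)$ span $I_{A'}/J(f)$. Choose functions $g_j$ forming a basis of $\cO/I_{A'}$. Then
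$$\cF(x,u,z)=\Pf\Big(A'+\sum u_i\xi_i\Big)+\sum z_jg_j$$
is a versal deformation of $f$ for right equivalence. Put $Q_i(u,z)=\int_Tg_i\,dx/\cF^2$. By Proposition \ref{P:per} for $A'$, these functions vanish on $\{z=0\}$, and the matrix
$$\frac{\partial Q_i}{\partial z_j}(0)=-2\lambda(g_ig_j)$$
is invertible. So their common zero set near the origin is exactly $\{z=0\}$.

Now let $v$ range over the constant skew-symmetric $m\times m$ matrices. By versality,
$$\Pf(A(x)+v)=\cF(\Phi_v(x),u(v),z(v)),$$
with $\Phi_0$ the identity and $u(0)=0$, $z(0)=0$. Change variables by $\Phi_v$ in the integrals and apply Proposition \ref{P:per} i) to $A$. This gives $Q_i(u(v),z(v))=0$, so $z(v)=0$. Hence
$$\Pf(A(x)+v)=\Pf\cA'(x,v)$$
for a skew-symmetric germ $\cA'$ with $\cA'(x,0)=A'(x)$.

\smallskip
\noindent{\em Step 2. Comparison with the generic Pfaffian.}

Put $\cB(x,y)=\cA'(x,y-A(x))$. Then $\cB(0,0)=0$, and
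$$\Pf\cB(x,y)=\Pf y,\qquad \cB(x,A(x))=A'(x).$$
Comparing orders of vanishing gives $m'\leq m$, and by symmetry $m'=m$.

The linear part $\alpha(x)+\beta(y)$ of $\cB$ also has Pfaffian $\Pf y$. No nonzero translation preserves the Pfaffian. It follows first that $\beta$ is invertible, and then that $\alpha=0$.

The germs $\tau^{-1}\cB(\tau x,\tau y)$ and $\beta(y)$ are structures on $\Pf y$ in the variables $(x,y,\tau)$, and they agree on $\{\tau=0\}$. By Lemma \ref{L:rig} they are equivalent. Fixing a small $\tau\neq0$ and rescaling, we see that $\cB$ is equivalent to $\beta$. Substituting $y=A(x)$ shows that $A'$ is equivalent to $\beta\circ A$.

The map $\beta$ preserves the set of points where $\Pf$ has multiplicity at least $m/2-1$. This set is the cone over the Grassmannian of $2$-planes in $\C^m$. By Chow's description of the automorphisms of Grassmannians \cite{Ch}, either $\beta(y)=CyC^T$, or $m=4$ and $\beta(y)=C(*y)C^T$, where $*$ is the Hodge star. In the first case we are done.

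In the second case, on the regular part of $\{\Pf y=0\}$ there is an exact sequence
$$0\to\ker y\to\C^4\to\ker(*y)\to0 .$$
The first Chern classes vanish there, so $\kappa(A')=-\kappa(A)$. This gives $2T=0$, which contradicts Proposition \ref{P:per} ii).
\end{proof}

\section{Counting Matrix Structures using Voronoi Cells}
\label{S:6}

In the symmetric case, Theorem \ref{T:class} embeds the set of structures in the finite group $H^2(F;\Z/2\Z)$. For general matrices the class is integral, but its reduction mod $2$ is still almost enough.

\begin{Thm}
\label{T:count}
Suppose that $\codim\Sigma=4$, and let $A,A'$ be general matrix structures on $f$.
\begin{itemize}
\item[a)] If $e(A)\equiv e(A')$ mod $2$, then $A'$ is equivalent to $A$ or to $A^T$.
\item[b)] Up to equivalence, $f$ has at most $2^{\rho+1}-2$ nontrivial general matrix structures, where $\rho$ is the rank of $\Cl(R)$.
\end{itemize}
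\end{Thm}

\begin{Remark}
By Lemma \ref{L:cl} and the Gysin and Wang sequences, $\rho$ is at most the rank of the monodromy invariants in $H^3(F;\Z)$. So the number of structures is bounded by the topology of $f$.
\end{Remark}

\subsection*{The Theta Pairing in Four Variables}
Let $n=4$ and let $f$ be reduced, with arbitrary singularities. We use \S\ref{S:3} with $S=\cO$, but now let $U$ be the punctured spectrum of $R$. Put $\Lambda=\Pic(U)$. By \eqref{E:van} this group embeds in $H^2(X\setminus0;\Z)$, so it is finitely generated. For $a\in\Lambda$ we write $L_a$ both for the line bundle and for its admissible module of sections.

If $N$ has finite projective dimension over $R$ at the points of $U$, Hochster's pairing \cite{Ho1} is
$$\theta(M,N)=\ell(\Tor^R_{2i}(M,N))-\ell(\Tor^R_{2i+1}(M,N)),\qquad i\gg0 .$$
It is additive in each argument. When $M\otimes N$ has finite length it equals Serre's intersection multiplicity over $\cO$, and so vanishes if $\dim M+\dim N\leq3$. In particular it depends only on the sheaves defined by $M$ and $N$ on $U$. We say that $M$ has {\em rank $r$} if it has this rank on each component of $X$. An example is the cokernel of a square matrix with determinant $f^r$.

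\begin{Thm}
\label{T:vor}
The group $\Lambda$ is a lattice, and $\langle a,b\rangle=\theta(L_a,L_b)$ is a positive definite bilinear form on it. An MCM module $M$ of rank $r>0$ has a slope $\mu\in\Lambda\otimes\Q$, defined by $\theta(M,L_a)=r\langle\mu,a\rangle$. It satisfies
\begin{equation}
\label{E:vor}
\langle\mu,a\rangle\leq\langle a,a\rangle\qquad\text{for all }a\in\Lambda .
\end{equation}
Equality for some $a\neq0$ forces $M\cong L_a^{\oplus r}$.
\end{Thm}

\begin{Remark}
The inequalities \eqref{E:vor} say that $\mu/2$ lies in the Voronoi cell of $\Lambda$. If $L_v$ is MCM and $v\neq0$, they say that $\pm v$ are the only shortest vectors of $v+2\Lambda$. So $v$ defines a facet of that cell.

For isolated singularities the definiteness is due to Dao and Kurano \cite{DK1}. Dao \cite{Da} proved that $\Lambda$ is torsion-free. The next lemma is \cite[Thm. 7.6]{DK1} when $M$ is also locally free on $U$.
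\end{Remark}

\begin{Lemma}
\label{L:theta}
Let $M$ and $N$ be admissible, with $N$ locally free on $U$. If $H^1(U,M\otimes N)=0$, then $\theta(M,N)\leq0$, with equality only if $M$ or $N$ is free.
\end{Lemma}

\begin{proof}
Put $P=M\Lt_\cO N$ and $T_i=\Tor_i^\cO(M,N)$. Since $\pd M\leq2$, the module $T_2$ embeds in a sum of copies of $N$. It has finite length, so $T_i=0$ for $i\geq2$. The change of rings sequence then shows that $\Tor^R_i(M,N)$ is $2$-periodic for $i\geq1$, and gives
$$0\to\Tor_2^R(M,N)\to T_0\overset{\epsilon}{\to}T_1\to\Tor_1^R(M,N)\to0 .$$
As $\epsilon$ is an isomorphism on $U$,
$$\theta(M,N)=h^0(T_0)-h^1(T_0)-h^0(T_1)+h^1(T_1).$$

By hypothesis $H^2_\fm(T_1)=0$. So the triangle $T_1[1]\to P\to T_0$ gives $H^{-1}_\fm(P)=H^0_\fm(T_1)$ and exact sequences
\begin{gather*}
0\to H^1_\fm(T_1)\to H^0_\fm(P)\to H^0_\fm(T_0)\to0,\\
0\to H^1_\fm(P)\to H^1_\fm(T_0)\to K\to0,
\end{gather*}
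the second of which defines $K$. Hence $\theta(M,N)=-\delta(P)-\ell(K)$, and this is $\leq0$ by Lemma \ref{L:pos}.

If it is zero, that lemma shows that $M$ and $N$ are MCM and that $T_0$ and $T_1$ have depth at least $2$. So $\epsilon$ is an isomorphism, and all higher $\Tor^R_i(M,N)$ vanish. The tensor product of the minimal $R$-resolutions of $M$ and $N$ is then a minimal resolution. Betti numbers over a hypersurface are bounded \cite{E}, so one of the two resolutions is finite. That module is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vor}]
Let $M$ be any module of rank $r$. In the Grothendieck group of the two-dimensional scheme $U$, the class $\gamma=[M]-r$ is a combination of curves and closed points. Since $U$ is quasi-affine, $1-[L_a]$ is the class of an effective Cartier divisor which avoids any given finite set of points, closed or not.

Thus $\gamma\,(1-[L_a])$ is a combination of closed points, and a divisor representing $1-[L_b]$ can be chosen to miss them. Also $(1-[L_a])(1-[L_b])$ is represented by a finite complete intersection disjoint from the curves and points of $\gamma$. By the vanishing recalled above,
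$$\theta\big(\gamma\,(1-[L_a]),\,1-[L_b]\big)=0,\qquad \theta\big(\gamma,\,(1-[L_a])(1-[L_b])\big)=0 .$$
These equations say that
\begin{equation}
\label{E:add}
\theta(M\otimes L_a,L_b)=\theta(M,L_b)+r\langle a,b\rangle,
\end{equation}
and that $\theta(M,L_a)$ is additive in $a$. In particular $\langle\ ,\ \rangle$ is bilinear.

Lemma \ref{L:theta} for the pair $L_{-a},L_a$ gives $\langle a,a\rangle>0$ for $a\neq0$. So $\Lambda$ is torsion-free, the form is positive definite, and $\mu$ is defined.

Now let $M$ be MCM. Then $H^1(U,M)=0$, so the lemma applies to $\Gamma(U,M\otimes L_{-a})$ and $L_a$. By \eqref{E:add} it gives $r\langle\mu-a,a\rangle\leq0$. If $a\neq0$, equality forces $M\otimes L_{-a}$ to be free on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
Suppose that $\kappa(A)-\kappa(A')$ is divisible by $2$. Restrict to a general $4$-plane $\Pi$. There the singularity is isolated and $\Lambda$ is the class group. By Lemma \ref{L:cl}, the classes $v,v'$ of the two cokernels satisfy $v-v'=2a$ for some $a\in\Lambda$. By \eqref{E:vor},
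$$\langle v,a\rangle\leq\langle a,a\rangle,\qquad\langle v',-a\rangle\leq\langle a,a\rangle .$$
The left sides add up to $2\langle a,a\rangle$, so both are equalities. Hence $a=0$ or $a=v$; that is, $v'=\pm v$. By Lemma \ref{L:dict}, $A'|_\Pi$ is equivalent to $A|_\Pi$ or to its transpose. By Lemma \ref{L:rig}, $A'$ is equivalent to $A$ or $A^T$.

With Lemma \ref{L:residue}, this proves a). It also shows that each nonzero element of $\Cl(R)/2\Cl(R)$ comes from at most two structures, and that zero comes only from the trivial one. The group $\Cl(R)$ is free, since it embeds in $H^2(\Xr;\Z)\cong H^3(B\setminus X;\Z)\subset H^3(F;\Z)$. This proves b).
\end{proof}

The same pair of inequalities gives two further bounds.

\begin{Corollary}
\label{C:more}
\begin{itemize}
\item[a)] Let $f$ be any reduced germ in four variables. Let $M$ be an MCM module of rank $r>0$ which is not of the form $L_a^{\oplus r}$. Then $\Gamma(U,M\otimes L_a)$ is MCM for at most $2^{\operatorname{rank}\Lambda}$ classes $a\in\Lambda$.
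\item[b)] A smooth surface $Y\subset\PP^3$ with Picard number $\rho(Y)$ has, up to twists by $\cO_Y(1)$, at most $2^{\rho(Y)}-2$ nontrivial arithmetically Cohen--Macaulay line bundles.
\end{itemize}
\end{Corollary}

\begin{proof}
a) By \eqref{E:add}, twisting by $L_a$ adds $a$ to the slope. If two distinct MCM twists differed by an element of $2\Lambda$, we would have equality in \eqref{E:vor} as above.

b) For the cone over $Y$, the group $\Pic(Y)/\Z\,\cO_Y(1)$ embeds in the second cohomology of the link, and hence in $\Lambda$. It has rank $\rho(Y)-1$. Count its cosets mod $2$ as in the proof of Theorem \ref{T:count}.
\end{proof}

\section{Examples Exhibiting the Sharpness of the Results}
\label{S:7}

The first two examples attain the bound of Theorem \ref{T:count}.

\begin{Example}
Let $f=uv-g_0g_1\cdots g_\rho$, where the $g_i\in\C\{x,y\}$ define distinct irreducible curves. The class group is generated by the divisors $D_i=\{u=g_i=0\}$, with the single relation $\sum D_i=0$ (see e.g. \cite{DK2}). For a nonempty proper subset $I\subset\{0,\dots,\rho\}$, let $g_I$ be the product of the $g_i$ with $i\in I$, and let $g_I'$ be the product of the others. The matrices
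$$\begin{pmatrix}u&g_I\\ g_I'&v\end{pmatrix}$$
have, up to a common sign, the distinct classes $\sum_{i\in I}D_i$. So there are exactly $2^{\rho+1}-2$ nontrivial structures.
\end{Example}

\begin{Example}
For the cone over a smooth cubic surface, $\rho=6$. The $27$ lines and the $27$ pencils of conics give $2\times2$ structures. The $72$ nets of twisted cubics give the classical $3\times3$ linear ones \cite{Be}. In all there are $126=2^7-2$. So each nonzero class of $\Cl(R)/2\Cl(R)$ comes from exactly one structure and its transpose.
\end{Example}

The remaining examples concern the hypotheses of \S\S\ref{S:4} and \ref{S:5}.

\begin{Example}
A general Eisenbud--Popescu--Walter sextic in $\PP^5$ has transverse $A_1$ singularities along a smooth irreducible surface \cite{EPW}, \cite{OG}. So its equation is of Morse type with codimension $3$. The double cover in Step 1 of the proof of Theorem \ref{T:rec} is unique, by \eqref{E:van}. Up to a twist, the sheaf $L$ comes from the cokernel of a map $\Omega^3_{\PP^5}(3)\to\cO_{\PP^5}^{10}$. Since $H^3(\Omega^3_{\PP^5})\neq0$, it is not MCM. Thus a germ of Morse type need not have a nontrivial symmetric structure.
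\end{Example}

\begin{Example}
\label{Ex:susp}
Let $f=z^2+\det Y$, with $Y$ a generic symmetric $3\times3$ matrix. Its Jacobian algebra is the local ring of the cone over the Veronese surface. This is normal and Cohen--Macaulay of codimension $4$, but it is not Gorenstein. So $f$ has no nontrivial general structure, and the condition on the canonical module cannot be omitted.

Next let $f=uv+\det Y$, with $Y$ a generic $3\times3$ matrix. Its Jacobian algebra is normal and Gorenstein of codimension $6$. Since $f$ has multiplicity two, a nontrivial skew-symmetric structure would have size $4$. Then $\Sigma$ would be a complete intersection, which it is not. So Theorems \ref{T:rec} and \ref{T:jac} have no direct analogue for Pfaffians.
\end{Example}

\begin{Example}
The cone over a smooth plane cubic has a connected one-parameter family of inequivalent general $3\times3$ structures \cite{Be}. The class $e(A)$ is constant along it. Here $\codim\Sigma=3<c$, so the hypothesis of Theorem \ref{T:class} is needed.
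\end{Example}

\begin{Remark}
We have not settled two questions. Theorem \ref{T:rec} does not cover a singular curve $\Sigma$, where the origin has codimension one in $\Sigma$. We also do not know whether $e_5$ mod $2$ determines a skew-symmetric structure, up to the Hodge star in size $4$. The proof of Theorem \ref{T:count} takes the square root of a line bundle, and we have no substitute for this in rank two.
\end{Remark}

\end{document}
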